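\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theoremalph}{Theorem}
\renewcommand\thetheoremalph{\Alph{theoremalph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Question}{Question}

\def\TT{{\mathbb T}} \def\RR{{\mathbb R}} \def\ZZ{{\mathbb Z}}
\def\cF{{\mathcal F}} \def\cM{{\mathcal M}} \def\cS{{\mathcal S}}
\def\cL{{\mathcal L}} \def\cP{{\mathcal P}}
\def\e{\varepsilon}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Id}{Id}

\title{Minimal strong foliations without physical measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a partially hyperbolic system whose strong unstable leaves are all dense may have no physical measure.

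We give two $C^\infty$ examples: (1) an attractor with one-dimensional center and minimal strong unstable lamination, and (2) a diffeomorphism of a closed $4$-manifold whose two strong foliations are minimal. In both cases the empirical measures of Lebesgue almost every point diverge, although each of their limits has full support.
\end{abstract}

\section{Introduction}

The statistics of the orbit of a point $z$ under a diffeomorphism $f$ are recorded by the \emph{empirical measures} $\frac1n\sum_{i=0}^{n-1}\delta_{f^i(z)}$. We write $\cM(z)$ for their set of limits. An invariant probability $\mu$ is \emph{physical} if $\cM(z)=\{\mu\}$ on a set of positive Lebesgue measure. By the work of Sinai, Ruelle and Bowen, a transitive hyperbolic attractor of class $C^2$ carries a physical measure, which describes almost every point of its basin~\cite{Bo}. One would like to know which topological properties give the same conclusion for partially hyperbolic attractors.

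The natural candidate is the \emph{minimality} of the strong unstable lamination, that is, the density of each of its leaves. It holds for large open classes of systems~\cite{BDU}. For almost every $z$, the measures in $\cM(z)$ are Gibbs $u$-states in the sense of Pesin and Sinai~\cite{PS}, so minimality forces all of them to have full support. Bonatti and Viana~\cite{BV} proved that a minimal lamination and a mostly contracting center together give a unique physical measure, which attracts almost every point of the basin; see also~\cite{BDPP}. This paper is concerned with what remains of that criterion when nothing is assumed on the center exponents.

\begin{Question}
Does a smooth partially hyperbolic attractor with a minimal strong unstable lamination always carry a physical measure?
\end{Question}

To our knowledge this was unknown, even for a one-dimensional center. We answer it in the negative.

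\subsection{Attractors with one-dimensional center}

Several existence results with a one-dimensional center do not assume the sign of the exponent. They cover accessible skew-products with circle fibers~\cite{VY}, and perturbations of time-one maps of generic conservative Anosov flows in dimension three~\cite{TZ}. In the opposite direction, Crovisier, Yang and Zhang~\cite[Theorem B]{CYZ} built a transitive example on $\TT^3$ with no physical measure. Its typical orbits oscillate between two invariant tori. These tori are unions of strong unstable leaves, so the foliation is not minimal. Our first result shows that no invariant compact subset is needed to produce the oscillation.

\begin{theoremalph}\label{thm.A}
For each $k\geq2$ there is a $C^\infty$ diffeomorphism of a sphere having an attractor $\Lambda$ with a partially hyperbolic splitting $E^{ss}\oplus E^c\oplus E^{uu}$, $\dim(E^c)=\dim(E^{uu})=1$, such that:
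\begin{itemize}
\item every strong unstable leaf of $\Lambda$ is dense in $\Lambda$;
\item for Lebesgue almost every $z$ in the basin of $\Lambda$, the set $\cM(z)$ contains $k$ linearly independent measures.
\end{itemize}
In particular $\Lambda$ carries no physical measure.
\end{theoremalph}

\begin{Remark}
Costa and Poletti~\cite{CP} proved that for partially hyperbolic skew-products with circle fibers over Axiom A diffeomorphisms, $\cM(z)$ lies in a segment for almost every $z$. Theorem~\ref{thm.A} shows that no bound on the dimension of $\cM(z)$ holds for general attractors with one-dimensional center.
\end{Remark}

\subsection{An example on a closed manifold}

With one more center dimension, the attractor can be the whole manifold and both strong foliations can be minimal.

\begin{theoremalph}\label{thm.B}
For each $k\geq2$ there is a $C^\infty$ diffeomorphism $f$ of a closed $4$-manifold $M$ with a partially hyperbolic splitting $TM=E^{ss}\oplus E^c\oplus E^{uu}$, $\dim(E^c)=2$, such that:
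\begin{itemize}
\item every strong stable leaf and every strong unstable leaf is dense in $M$;
\item for Lebesgue almost every $z\in M$, the set $\cM(z)$ contains $k$ linearly independent measures.
\end{itemize}
In particular $f$ has no physical measure.
\end{theoremalph}

Unlike in examples built on heteroclinic cycles or invariant tori, typical orbits never neglect any region of the attractor.

\begin{Corollary}\label{c.support}
In both examples, for each non-empty open subset $O$ of the phase space which meets the attractor there is $c>0$ such that Lebesgue almost every orbit of the basin visits $O$ with lower frequency at least $c$. In the example of Theorem~\ref{thm.A}, almost every point of the basin has a vanishing center Lyapunov exponent.
\end{Corollary}

\begin{Remark}
Our examples are not accessible. We do not decide whether minimality implies the existence of a physical measure under accessibility, or when the attractor is a closed manifold and $\dim(E^c)=1$.
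\end{Remark}

\subsection{The mechanism}

We start from a covering $T$ of the circle whose typical orbits oscillate between $k$ neutral fixed points. Such maps are well known~\cite{ATZ,CL}. Following Ghys and Sergiescu~\cite{GS}, we paste local branches of its iterates into a group of smooth circle diffeomorphisms. This group acts minimally, and we use it as the holonomy of a codimension one foliation $\cF$.

The diffeomorphism $f$ preserves each leaf of $\cF$. Its strong unstable curves explore all the holonomy, and this makes them dense. We then reparametrize $f$ along these curves, so that the expansion is huge wherever the transverse coordinate does not move by $T$. A volume estimate shows that typical orbits seldom make such a move. Each of these moves is also undone after a bounded number of moves by $T$. Typical orbits therefore inherit the oscillations of $T$, and the role of the invariant tori of~\cite{CYZ} is played by $k$ dense leaves of $\cF$.

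The idea that a drift along the leaves changes the ergodic theory of a codimension one foliation appears in Deroin and Kleptsyn~\cite{DK}, for leafwise diffusions. Our volume estimate is an elementary case of the one in~\cite[Theorem E]{CYZ}: it plays the growth of a curve against its unstable Jacobian and needs no distortion control. This matters here, since the distortion degenerates when the expansion is increased.

\subsection*{Organization of the paper}
Section~\ref{s.prelim} gathers the background. Section~\ref{s.circle} constructs the covering $T$ and the group. Section~\ref{s.criterion} gives a criterion for a map to inherit the oscillations of $T$. Theorem~\ref{thm.A} is proved in Section~\ref{s.attractor}, and Theorem~\ref{thm.B} and Corollary~\ref{c.support} in Section~\ref{s.closed}.

\section{Preliminary}\label{s.prelim}

\subsection{Partial hyperbolicity}

By an \emph{attractor} we mean a set $\Lambda=\bigcap_{n\geq0}f^n(U)$, where $U$ is compact and $f(U)\subset\Int(U)$. Its \emph{basin} is $\bigcup_{n\geq0}f^{-n}(U)$. A continuous invariant splitting $E^{ss}\oplus E^c\oplus E^{uu}$ over $\Lambda$ is \emph{partially hyperbolic} if, for some $n\geq 1$ and at every point,
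$$\|Df^n|_{E^{ss}}\|<\min\{1,m(Df^n|_{E^c})\}\quad\text{and}\quad \max\{1,\|Df^n|_{E^c}\|\}<m(Df^n|_{E^{uu}}),$$
where $m(A)=\|A^{-1}\|^{-1}$. The strong unstable leaves of the points of $\Lambda$ are then contained in $\Lambda$.

Our maps will be triangular, and we use the following standard fact. The norms in the statement need only be uniformly equivalent to continuous ones.

\begin{Lemma}\label{l.flag}
Let $0=F_0\subset F_1\subset\dots\subset F_r=T_\Lambda M$ be continuous invariant subbundles. Give each quotient $F_i/F_{i-1}$ a norm and one of the types $ss$, $c$, $uu$. Assume that at every point the maps $A^{ss},A^c,A^{uu}$ induced by $Df$ on any quotients of these types satisfy
$$2\|A^{ss}\|\leq\min\{1,m(A^c)\}\quad\text{and}\quad m(A^{uu})\geq2\max\{1,\|A^c\|\}.$$
Then $\Lambda$ has a partially hyperbolic splitting, and each of its bundles is a successive extension of the quotients of its type. If all the quotients of one type have index at most $i$, the corresponding bundle lies in $F_i$.
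\end{Lemma}

\begin{proof}
Suppose that $F_i/F_{i-1}$ and $F_{i+1}/F_i$ have different types. The graph transform of $f$ or of $f^{-1}$ is then a contraction on the continuous complements of $F_i/F_{i-1}$ in $F_{i+1}/F_{i-1}$. Its fixed point allows us to exchange the two quotients in the flag. By such exchanges we bring all the quotients of a given type to the bottom, and this defines the bundle of that type. On each of the three bundles, a rescaling of the norms of the quotients makes the off-diagonal terms as small as we like. This gives the required inequalities, which also show that the sum is direct.
\end{proof}

\subsection{Gibbs $u$-states}

A \emph{Gibbs $u$-state} is an invariant probability whose conditional measures along the strong unstable leaves are absolutely continuous. The next results serve only for Corollary~\ref{c.support}.

\begin{Theorem}\label{t.known}
Let $\Lambda$ be a partially hyperbolic attractor of a $C^2$ diffeomorphism of a closed manifold.
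\begin{enumerate}
\item {\rm\cite[Section 11.2]{BDV}} The Gibbs $u$-states on $\Lambda$ form a compact set, and the support of each of them is a union of strong unstable leaves.
\item {\rm\cite[Theorem C]{CYZ}} For almost every $z$ in the basin, all the measures in $\cM(z)$ are Gibbs $u$-states.
\item {\rm\cite[Theorem A]{CYZ}} If $\dim(E^c)=1$, almost every $z$ in the basin has a center Lyapunov exponent, and $\cM(z)$ is a singleton whenever this exponent is non-zero.
\end{enumerate}
\end{Theorem}

\subsection{Horocycles on regular covers}

On the unit tangent bundle of a hyperbolic surface, let $\phi_t$ be the geodesic flow and $h_s$ the unstable horocycle flow, so that $\phi_t\circ h_s=h_{e^ts}\circ\phi_t$. If the limit set of the fundamental group is the whole circle, then $\phi_t$ is topologically mixing~\cite{Eb}. This applies to any regular cover $\hat S$ of a closed hyperbolic surface, other than the universal cover.

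\begin{Lemma}\label{l.mixing}
Let $Q\subset T^1\hat S$ be compact, let $O\subset T^1\hat S$ be open and non-empty, and let $\delta>0$. For all large $t$ and all $v\in Q$, the arc $\phi_t(h_{[0,\delta]}v)$ meets $O$.
\end{Lemma}

\begin{proof}
Say that two vectors are $r$-related if they differ by displacements of size at most $r$ along the geodesic flow and along the stable horocycle. This relation is preserved by $\phi_t$ for $t\geq0$. Choose $r>0$ and a non-empty open set $O'$ such that every vector $r$-related to a vector of $O'$ lies in $O$.

By the local product structure, each $v\in Q$ has a neighborhood $Q_v$, and $h_{\delta/2}v$ has a neighborhood $O_v$, such that for each $v'\in Q_v$ every vector of $O_v$ is $r$-related to a vector of $h_{[0,\delta]}v'$. For large $t$ the set $\phi_t(O_v)$ meets $O'$, and this gives the conclusion on $Q_v$. Finitely many sets $Q_v$ cover $Q$.
\end{proof}

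\section{An intermittent covering and a group of circle diffeomorphisms}\label{s.circle}

\subsection{The covering $T$}

Fix $k\geq2$ and set $d=k+1$ and $r=1/(kd)$. For $0\leq j\leq k$, let $p_j=j/k$ and $A_j=(j/d,(j+1)/d)$. Choose an odd $C^\infty$ function $Z$ on $\RR$ such that
\begin{itemize}
\item $Z'>0$ outside $0$;
\item $Z(x)=x^2e^{-1/x}$ for small $x>0$, and $Z(x)=x\log d$ for $x\geq r/2$.
\end{itemize}
Let $\varphi$ be the time-one map of the vector field $Z$. It is infinitely tangent to the identity at $0$, it satisfies $\varphi'>1$ elsewhere, and $\varphi(x)=dx$ for $|x|\geq r/2$. The formula
$$T(x)=p_j+\varphi(x-p_j),\qquad x\in\overline{A_j},$$
defines a $C^\infty$ covering of $\TT=\RR/\ZZ$ of degree $d$, which maps each $A_j$ onto $(0,1)$. Since $p_k=p_0$ in $\TT$, it has $k$ fixed points $p_0,\dots,p_{k-1}$.

We have $T'>1$ outside these points, so every arc has an iterate which covers $\TT$. Hence the iterated preimages of any point are dense.

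The next statement is in the spirit of~\cite{ATZ,CL}. It has a short proof for our map.

\begin{Proposition}\label{p.oscillation}
For Lebesgue almost every $x\in\TT$, each Dirac mass $\delta_{p_j}$ is a limit of the empirical measures of $x$ under $T$.
\end{Proposition}

\begin{proof}
We discard the countable set of iterated preimages of the $p_j$. For $x\in A_j$, let $l(x)\geq1$ be the first time at which the orbit leaves $A_j$. Put $\tau=l+1$ and $R(x)=T^{\tau(x)}(x)$. If we prescribe $j$, $l(x)$ and the arc containing $T^{l(x)}(x)$, we get an interval which $R$ maps diffeomorphically onto $(0,1)$.

On this interval $T^l=p_j+\varphi^l(\cdot-p_j)$, and the image is at distance at least $r$ from $p_j$. In particular $\inf R'>1$. From $(\varphi^l)'=(Z\circ\varphi^l)/Z$ we get
$$\frac{(\varphi^l)''}{((\varphi^l)')^2}=\frac{Z'\circ\varphi^l-Z'}{Z\circ\varphi^l},$$
so $|R''|/(R')^2$ is bounded. The branches of the iterates $R^n$ therefore have uniformly bounded distortion. Let $\cP_n$ be the partition into the domains of the branches of $R^n$, and set
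$$\tau_n=\tau\circ R^n,\qquad t_n=\tau_0+\dots+\tau_{n-1}.$$
The function $t_n\geq n$ is $\cP_n$-measurable.

The flow of $Z$ takes time $e^{1/x}+O(1)$ to carry a small $x>0$ to $r$. Hence the set $\{x\in A_j:\tau(x)>s\}$ has measure comparable to $1/\log s$ for $s\geq2$. By bounded distortion there is $C>0$ such that, for $n\geq4$,
$$\Leb\big(\tau_n>\sqrt{t_n}\ \big|\ \cP_n\big)\leq\frac C{\log t_n},\qquad
\Leb\big(R^nx\in A_j,\ \tau_n>t_n^2\ \big|\ \cP_n\big)\geq\frac1{C\log t_n}.$$

We apply L\'evy's conditional Borel--Cantelli lemma twice. At almost every point where $\sum1/\log t_n$ converges, the first estimate gives $t_{n+1}\leq t_n+\sqrt{t_n}$ for large $n$. Then $t_n=O(n^2)$, which contradicts the convergence. So the series diverges almost everywhere. By the second estimate, for almost every $x$ there are infinitely many $n$ with $R^nx\in A_j$ and $\tau_n>t_n^2$.

During a stay in $A_j$, the number of iterates outside a given neighborhood of $p_j$ is uniformly bounded. Along these values of $n$, the empirical measures at time $t_{n+1}$ thus converge to $\delta_{p_j}$.
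\end{proof}

\subsection{The generators}

The construction below is that of Ghys and Sergiescu~\cite{GS} for Thompson's group.

\begin{Proposition}\label{p.group}
There are an integer $K_0\geq1$ and a family $g_1,\dots,g_m$ of orientation preserving $C^\infty$ diffeomorphisms of $\TT$, closed under inversion, such that:
\begin{enumerate}
\item for all $i$ and $x$ there are $0\leq a,b\leq K_0$ with $T^a(x)=T^b(g_i(x))$;
\item the open sets $V_i=\Int\{x:g_i(x)=T(x)\}$ cover $\TT$;
\item every orbit of the group generated by the $g_i$ is dense.
\end{enumerate}
\end{Proposition}

\begin{proof}
An \emph{arc of level $a\geq 1$} is the closure of a component of $\TT\setminus T^{-a}(0)$. For arcs $I,I'$ of levels $a,b$, the \emph{transition} from $I$ to $I'$ is the increasing homeomorphism $g\colon I\to I'$ such that $T^b\circ g=T^a$.

Take two cyclically ordered decompositions of $\TT$ into the same number of arcs, of arbitrary levels. The transitions between corresponding arcs define a homeomorphism $g$ of $\TT$. We claim that it is a $C^\infty$ diffeomorphism. Let $x$ be an endpoint of one of the arcs. Large iterates of $T$ give smooth charts at $x$ and at $g(x)$, centered at $0$. In these charts $g$ is a power of $\varphi$ on each side of $0$. All these powers are infinitely tangent to the identity, and the claim follows.

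Now take three consecutive arcs of level $3$. The map $T$ sends them by transitions onto three consecutive arcs of level $2$. The two complements consist of $d^3-3$ and $d^2-3$ arcs. Subdividing an arc into those of the next level adds $d-1$ to the count, and $d-1$ divides $d^3-d^2$. So the two counts can be made equal, and we obtain a diffeomorphism which agrees with $T$ on the three arcs. We take one for each such triple, together with its inverse. Items 1 and 2 follow.

If $T(y)=x$, then $y=g_i^{-1}(x)$ for some $i$ by item 2. The group orbit of $x$ thus contains all its iterated preimages, which gives item 3.
\end{proof}

We call the $g_i$ the \emph{generators}, and we fix $C_0>1$ such that $C_0^{-1}\leq g_i'\leq C_0$ for all $i$.

\section{A volume estimate and a criterion for oscillation}\label{s.criterion}

Let $U$ be a compact manifold, possibly with corners, and let $f\colon U\to U$ be smooth. We consider the following data:
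\begin{itemize}
\item Borel maps $\xi\colon U\to\TT$ (the transverse coordinate) and $\lambda\colon U\to[1,\infty)$ (the expansion);
\item a compact set $C\subset U$ and a Borel set $\cS\subset U$ (the \emph{slow set});
\item an integer $L\geq1$ and numbers $\Delta>1$ and $0<\e<1$.
\end{itemize}
We set $\eta=\frac1{8(LK_0+1)}$ and make four assumptions.
\begin{itemize}
\item[(H1)] The restriction $\xi|_C$ is continuous, and the preimage by $\xi$ of a null set is null.
\item[(H2)] For each $z$, the point $\xi(f(z))$ is the image of $\xi(z)$ by a product of at most $L$ generators.
\item[(H3)] $f(\cS)\subset C$, and $\xi\circ f=T\circ\xi$ on $\cS\cap C$.
\item[(H4)] $\lambda\geq1/\e$ outside $\cS$, and $\Delta\e^\eta<1$. Up to a null set, $U$ is covered by countably many smooth flow boxes whose arcs $J$ satisfy
$$\int_J\prod_{n=0}^{N-1}\lambda(f^n(z))\,dz\leq\Delta^N\qquad\text{for all }N\geq1.$$
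\end{itemize}

\begin{Proposition}\label{p.criterion}
Under (H1)--(H4), for Lebesgue almost every $z\in U$ and each $0\leq j<k$ there is $\mu_j\in\cM(z)$ such that $\mu_j(C\cap\xi^{-1}(p_j))\geq3/4$. The measures $\mu_0,\dots,\mu_{k-1}$ are linearly independent.
\end{Proposition}

The first step is the volume estimate.

\begin{Lemma}\label{l.volume}
For almost every $z\in U$, the set $\{n\geq0:f^n(z)\notin\cS\}$ has upper density at most $\eta$.
\end{Lemma}

\begin{proof}
If at least $\eta N$ of the first $N$ iterates of $z$ lie outside $\cS$, the product in (H4) is at least $\e^{-\eta N}$. Such points fill a length at most $(\Delta\e^\eta)^N$ in each arc $J$. This bound is summable in $N$, and we conclude by the Borel--Cantelli lemma and Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.criterion}]
Write $z_n=f^n(z)$, $x_n=\xi(z_n)$ and $K=LK_0$. By (H1), for almost every $z$ the conclusion of Lemma~\ref{l.volume} holds for $z$ and that of Proposition~\ref{p.oscillation} holds for $x_0$. We fix such a point.

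A time $n$ is \emph{regular} if $z_n\in\cS\cap C$. In that case $x_{n+1}=T(x_n)$. By (H3), $n$ is regular as soon as $z_{n-1}$ and $z_n$ belong to $\cS$. So the number $\beta_N$ of irregular times before $N$ satisfies $\limsup\beta_N/N\leq2\eta$. At an irregular time, (H2) and Proposition~\ref{p.group} give $0\leq a_n,b_n\leq K$ such that $T^{a_n}(x_n)=T^{b_n}(x_{n+1})$.

Define integers $r_n,k_n\geq0$ by $r_0=k_0=0$ and
$$(r_{n+1},k_{n+1})=\begin{cases}
(0,\ k_n+1)&\text{if $n$ is regular and $r_n=0$,}\\
(r_n-1,\ k_n)&\text{if $n$ is regular and $r_n>0$,}\\
(r_n+b_n,\ k_n+a_n)&\text{if $n$ is irregular.}
\end{cases}$$
By induction, $T^{r_n}(x_n)=T^{k_n}(x_0)$ and $k_n\leq Kn$. Call the times of the first kind \emph{free}. Since $r_N\geq0$, at most $K\beta_N$ times before $N$ are of the second kind. Hence the free times have lower density at least $1-2(K+1)\eta=3/4$. At a free time we have
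$$z_n\in C\qquad\text{and}\qquad\xi(z_n)=T^{k_n}(x_0),$$
and distinct free times give distinct values of $k_n$.

Choose $N'_i\to\infty$ along which the empirical measures of $x_0$ converge to $\delta_{p_j}$, and let $N_i=\lfloor N'_i/K\rfloor$. Let $\mu_j$ be a limit of the empirical measures of $z$ along the times $N_i$. For a closed neighborhood $V$ of $p_j$, only $o(N_i)$ free times $n<N_i$ satisfy $\xi(z_n)\notin V$. The set $C\cap\xi^{-1}(V)$ is compact, so its $\mu_j$-measure is at least $3/4$. Shrinking $V$ to $p_j$ gives the first assertion.

The sets $C_j=C\cap\xi^{-1}(p_j)$ are pairwise disjoint. The matrix $(\mu_i(C_j))$ is therefore strictly diagonally dominant, hence invertible.
\end{proof}

\section{An attractor with one-dimensional center: proof of Theorem~\ref{thm.A}}\label{s.attractor}

We build a flat circle bundle over a thickened bouquet of circles. On it we define a map covering a substitution, in the manner of Williams' attractors~\cite{Wi}, but with speeds that depend on the fiber coordinate.

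\subsection{Preliminary choices}

\paragraph{The substitution.}
We use the alphabet $\{0,1,\dots,m\}$ and set $g_0=\Id$. For $i\geq1$, let $\bar i$ be a letter with $g_{\bar i}=g_i^{-1}$. The \emph{holonomy} of a word $b_0\dots b_l$ is $g_{b_l}\circ\dots\circ g_{b_0}$. Fix an integer $q\geq6C_0$ and put
$$B_i=i\,\underbrace{0\cdots0}_{q}\,\bar i,\qquad\sigma(a)=0\,B_1\cdots B_m\,a\,0.$$
All the words $\sigma(a)$ have the same length $n$. The holonomy of $\sigma(a)$ is $g_a$, and the holonomy of each of its prefixes is a generator or the identity.

We let the $j$-th letter of $\sigma(a)$ occupy the interval $[j,j+1]$, $0\leq j<n$. The $q$ zeros of $B_i$ then occupy an interval $[s_i,s_i+q]$ which does not depend on $a$.

\paragraph{The speeds.}
We take $L=1$, which fixes $\eta$, and $\Delta=n$. Choose $\e<1/n$ with $n\e^\eta<1$. Let $(\psi_i)$ be a smooth partition of unity on $\TT$ subordinate to $(V_i)$. Let $\chi_i\colon\RR\to[0,2/q]$ be smooth, with integral one and support in $[s_i+1,s_i+q-1]$. The density
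$$\rho_x(v)=\e+(1-n\e)\sum_{i=1}^m\psi_i(x)\chi_i(v),\qquad v\in[0,n],$$
has integral one. Let $\Phi_x\colon[0,1]\to[0,n]$ be the inverse of $v\mapsto\int_0^v\rho_x$. It is smooth in $(x,u)$ and
\begin{equation}\label{e.speed}
\Phi_x'\geq q/3\geq2C_0.
\end{equation}
Moreover $\Phi_x(u)=u/\e$ on $[0,\e]$, and $\Phi_x(u)=n+(u-1)/\e$ on $[1-\e,1]$.

\paragraph{The bundle.}
Let $\theta=\e/4$. In $\TT\times\RR$, with coordinates $(u,y)$, consider the \emph{band} and the \emph{strips}
$$\Sigma_*=(-\theta,\theta)\times(-1,m+1),\qquad\Sigma_a=(0,1)\times(a-\tfrac14,a+\tfrac14),\quad0\leq a\leq m.$$
We glue each chart $\Sigma_a\times\TT$ to the chart $\Sigma_*\times\TT$ by
$$(u,y,x)\mapsto(u,y,x)\ \text{ if }u<\theta,\qquad(u,y,x)\mapsto(u-1,y,g_a(x))\ \text{ if }u>1-\theta.$$
This gives a circle bundle $P$ over the union of the band and the strips. The sets $x=\text{const}$ define a foliation $\cF$ of $P$. Let $\xi$ be the coordinate $x$, read in the chart of the band for points over the band, and in the chart of their strip for the other points. Since $g_0=\Id$, the map $\xi$ is continuous on $\{|y|\leq1/8\}$.

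\subsection{Definition of the map}

Choose smooth functions $\ell_a\colon[0,n]\to[0,m]$ as follows. On $[j+\theta/2,j+1-\theta/2]$, the function $\ell_a$ is equal to the $j$-th letter of $\sigma(a)$. It is monotone between two consecutive such intervals, and it vanishes on $[0,1/2]\cup[n-1/2,n]$.

Let $\gamma_{a,x}\colon[0,n]\to P$ be the lift of $v\mapsto(v\bmod1,\ell_a(v))$ which is tangent to $\cF$ and starts at $(0,0,x)\in\Sigma_*\times\TT$. It ends at $(0,0,g_a(x))$. Let $\gamma^*_x\colon\RR\to P$ be the analogous lift of $v\mapsto(v\bmod1,0)$. We define $F\colon P\to P$ by
$$F(u,y,x)=\gamma_{a,x}(\Phi_x(u))\ \text{ on }\Sigma_a\times\TT,\qquad F(u,y,x)=\gamma^*_x(u/\e)\ \text{ on }\Sigma_*\times\TT.$$
The two formulas agree on the overlaps, by the form of $\Phi_x$ near $0$ and $1$. So $F$ is smooth, and its image is relatively compact in $P$.

In charts, $F$ does not depend on $y$. It acts on the coordinates $(u,x)$ by the local diffeomorphism
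\begin{equation}\label{e.local}
(u,x)\mapsto(\Phi_x(u)\bmod1,\ g(x)),
\end{equation}
where $\Phi_x(u)$ stands for $u/\e$ over the band. In the charts which define $\xi$, the map $g$ is the holonomy of a prefix of some $\sigma(a)$, hence a generator or the identity.

We now make the map injective. Let $P_0$ be a compact submanifold of $P$ which contains the closure of $F(P)$ in its interior. Let $\iota\colon P\to\RR^\nu$ be an embedding and let $\mathbb B$ be the closed unit ball of $\RR^\nu$. On $U=P_0\times\mathbb B\times[-1,1]$ we put
$$f(z,w,y')=\big(F(z)+\delta y'\,\partial_y,\ \ \sqrt\delta\,\iota(z)+\delta w,\ \ \delta\,y(z)\big),$$
where the first entry is the translate of $F(z)$ by $\delta y'$ in the coordinate $y$. We pull $\xi$, $\cF$ and the coordinates $u,y,x$ back to $U$.

\begin{Lemma}\label{l.embedding}
For small $\delta>0$, the map $f$ embeds $U$ into its interior. The attractor $\Lambda=\bigcap_{j\geq0}f^j(U)$ is partially hyperbolic with $\dim(E^c)=\dim(E^{uu})=1$. The bundle $E^{uu}$ is tangent to $\cF$, and $du$ does not vanish on it.
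\end{Lemma}

\begin{proof}
Clearly $f(U)\subset\Int(U)$ for small $\delta$. Suppose that $(z_1,w_1,y_1')$ and $(z_2,w_2,y_2')$ have the same image. Then $|\iota(z_1)-\iota(z_2)|\leq2\sqrt\delta$, so $z_1$ and $z_2$ lie in a small chart on which \eqref{e.local} is injective. They therefore have the same coordinates $(u,x)$. The last entry of $f$ gives $y(z_1)=y(z_2)$, hence $z_1=z_2$. The first two entries then give $y_1'=y_2'$ and $w_1=w_2$. The same elimination shows that $Df$ is injective.

The flag $F_1=\ker du\cap\ker dx\subset F_2=\ker dx\subset TU$ is invariant. The norm of $Df$ on $F_1$ is $O(\sqrt\delta)$. On $F_2/F_1$, with the norm $|du|$, it multiplies by
$$\lambda:=\Phi_x'(u).$$
On $TU/F_2$, with the norm $|d\xi|$, it multiplies by a number in $[C_0^{-1},C_0]$. By \eqref{e.speed}, Lemma~\ref{l.flag} applies with the types $ss$, $uu$, $c$. It gives $E^{ss}=F_1$ and $E^{uu}\subset F_2$.
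\end{proof}

We fix such a $\delta$, smaller than $1/8$.

\subsection{Minimality}

An \emph{edge} is a curve in $U$ tangent to $\cF$ along which $u$ increases from $0$ to $1$. It crosses one strip $\Sigma_a$, with a constant coordinate $x$ in that chart, and we call $(a,x)$ its \emph{type}. The image of an edge of type $(a,x)$ follows $\gamma_{a,x}$, so it is a concatenation of $n$ edges. Among these one finds the types
\begin{equation}\label{e.types}
(b,x)\quad\text{and}\quad(0,g_b(x))\qquad\text{for every letter }0\leq b\leq m.
\end{equation}
By Lemma~\ref{l.embedding}, each strong unstable leaf is a bi-infinite concatenation of edges.

\begin{Proposition}\label{p.minimalA}
Every strong unstable leaf $\cL\subset\Lambda$ is dense in $\Lambda$.
\end{Proposition}

\begin{proof}
The leaf $f^{-N-1}(\cL)$ contains an edge, of some type $(a,x_N)$. By \eqref{e.types}, $\cL$ contains edges of type $(b,g(x_N))$ for every letter $b$ and every product $g$ of at most $N$ generators. Since the group acts minimally on the compact circle, the points $g(x_N)$ become dense as $N\to\infty$, whatever the $x_N$ are. So, for every leaf and every letter $b$, the types $(b,x)$ of the edges of the leaf have a dense set of second entries.

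Let $z\in\Lambda$ and $N\geq1$. The point $f^{-N}(z)$ lies on an edge, of some type $(b,x)$. The leaf $f^{-N}(\cL)$ contains edges of types $(b,x')$ with $x'$ arbitrarily close to $x$. Its closure thus contains a point $z'$ which has the same coordinates $(u,x)$ as $f^{-N}(z)$ in a common chart. The projections of these two points to $P$ have the same image under $F$. Their images under $f$ are therefore joined in $U$ by a segment tangent to $F_1$, of bounded length. Since $F_1$ is contracted, $f^N(z')\in\overline\cL$ tends to $z$ as $N\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.A}}

We check the assumptions of Section~\ref{s.criterion} with $C=U\cap\{|y|\leq1/8\}$ and $\cS=\{\lambda<1/\e\}$. Assumption (H1) is clear, and (H2) follows from \eqref{e.local}.

A point $z\in\cS$ is not over the band, since $\lambda=1/\e$ there. So it lies over a strip, with $x=\xi(z)$, and $\rho_x(v)>\e$ at $v=\Phi_x(u)$. Hence there is $i$ with $x\in V_i$ and $v\in[s_i+1,s_i+q-1]$. At this parameter, $\gamma_{a,x}$ has coordinates $y=0$ and $\xi=g_i(x)=T(x)$. This gives (H3).

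For (H4), we take for $J$ the segments parallel to the $u$-axis along which $u$ stays in $[0,1]$. The curve $f^N(J)$ is tangent to $\cF$, and the integral in (H4) is the total variation of $u$ along it. The map $f$ sends an edge, or a part of one, to a curve which runs over at most $n$ of the intervals between integer values of $u$. So this variation is at most $n^N$.

Proposition~\ref{p.criterion} now gives the second item of the theorem for almost every point of $U$, and Proposition~\ref{p.minimalA} gives the first.

It remains to extend $f$ to a sphere. Embed a neighborhood of $U$ in some $\RR^e$. Let $G,G'\colon\RR^e\to\RR^e$ be smooth maps which extend $f$ near $U$ and $f^{-1}$ near $f(U)$. Apply successively the diffeomorphisms
$$(z,z')\mapsto(z,z'+G(z)),\qquad(z,z')\mapsto(z-G'(z'),z'),\qquad(z,z')\mapsto(z',-z)$$
of $\RR^{2e}$. Their composition is isotopic to the identity and sends $(z,0)$ to $(f(z),0)$ for $z\in U$. By isotopy extension it agrees near $U$ with a diffeomorphism of the sphere $S^{2e}$.

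By the uniqueness of tubular neighborhoods~\cite{Hi}, we may assume that near $U$ this diffeomorphism is a linear map of the normal bundle covering $f$. After composing with a homothety in the fibers, we may also assume that it contracts the fibers as strongly as we wish. A small normal disc bundle over $U$ is then mapped into its own interior. Its attractor is $\Lambda$, and the normal directions are added to $E^{ss}$. Each orbit in the disc bundle is asymptotic to the orbit of its projection to $U$. This projection is a submersion, so the second item holds almost everywhere in the disc bundle, and hence in the basin. \qed

\section{An example on a closed manifold: proofs of Theorem~\ref{thm.B} and Corollary~\ref{c.support}}\label{s.closed}

\subsection{The foliated manifold}

Fix $0<\kappa<1$ with $C_0^\kappa\leq e^{1/2}$. Let $S$ be a closed hyperbolic surface of genus $m$, with disjoint simple closed geodesics $c_1,\dots,c_m$ whose union has connected complement. By the collar lemma~\cite{Bu}, we may take them so short that their distinct lifts to the hyperbolic plane are at distance at least $1/\kappa$.

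Recording the crossings of the $c_i$ defines a homomorphism from $\pi_1(S)$ onto the free group $\Gamma=\langle\gamma_1,\dots,\gamma_m\rangle$. Let $\hat S$ be the associated regular cover. It is a tree of copies of $S\setminus\bigcup c_i$, separated by lifts of the $c_i$, which we call \emph{cuts}. Let $D\subset T^1\hat S$ be the fundamental domain made of the vectors based in one copy, including half of its boundary curves. The adjacent copies correspond to the sets $\gamma_i^{\pm1}D$.

We let $\gamma_i$ act on $\TT$ by $g_i$ and consider the closed $4$-manifold
$$M=\Gamma\backslash(T^1\hat S\times\TT).$$
We write its points as $[v,x]$. The sets $x=\text{const}$ define a codimension one foliation $\cF$. The flows $\phi_t$ and $h_s$ and the stable horocycle flow act on the first factor, and they descend to flows on $M$ tangent to $\cF$. They are again called geodesic and horocycle flows. The horocycle flows have no periodic orbit, since $S$ is closed.

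Put $\xi([v,x])=x$ for $v\in D$. A path of length $l$ in $\hat S$ meets at most $\kappa l+1$ cuts. Hence:
\begin{equation}\label{e.crossings}
\parbox{0.82\textwidth}{along a path in a leaf of $\cF$ whose projection to $S$ has length $l$, the coordinate $\xi$ changes by a product of at most $\kappa l+1$ generators.}
\end{equation}

The next lemma belongs to the circle of results of~\cite{ADMV}. Here it follows quickly from Lemma~\ref{l.mixing}.

\begin{Lemma}\label{l.horocycle}
Every unstable horocycle and every stable horocycle is dense in $M$.
\end{Lemma}

\begin{proof}
Let $O\subset T^1\hat S$ and $V\subset\TT$ be open and non-empty. Finitely many sets $\gamma^{-1}V$, $\gamma\in\Gamma$, cover $\TT$. Take $t$ given by Lemma~\ref{l.mixing} for $Q=\overline D$, $\delta=1$ and all the corresponding sets $\gamma^{-1}O$.

Given $z\in M$, write $\phi_{-t}(z)=[v,x]$ with $v\in D$, and pick one of these elements $\gamma$ with $\gamma x\in V$. There is $s$ such that $\gamma\phi_t(h_sv)\in O$. Then $h_{e^ts}(z)=[\gamma\phi_t(h_sv),\gamma x]$ belongs to the projection of $O\times V$. The flip $v\mapsto-v$ exchanges the two horocycle foliations of $M$.
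\end{proof}

\subsection{Reparametrization of the horocycles}

\paragraph{The choice of $\delta$ and $t$.}
Choose $0<\ell<1$, a compact set $B\subset T^1\hat S$ and a non-empty open set $O$ such that
$$h_{[-\ell,\ell]}O\subset\Int(B),\qquad h_{[-\ell,\ell]}B\subset\Int(D).$$
Let $C\subset M$ be the projection of $B\times\TT$, and let $\delta=\ell/(6C_0^2)$. Fix $t$ such that $\delta e^t\geq9\ell$ and $e^{t/2}\geq2C_0^2$. We also take $t$ so large that Lemma~\ref{l.mixing} holds for $Q=\overline D$, arcs of length $\delta/9$ and each of the sets $\gamma_i^{-1}O$.

\paragraph{The set $W$.}
We define the open set
$$W=\bigcup_{i=1}^m\big\{\phi_t[v,x]:\ v\in\Int(D),\ x\in V_i,\ \gamma_i\phi_t(v)\in\Int(B)\big\}.$$
It is contained in $C$. For $w\in W$, the holonomy from $\phi_{-t}(w)$ to $w$ is a single generator, and
\begin{equation}\label{e.W}
\xi(w)=T\big(\xi(\phi_{-t}(w))\big).
\end{equation}

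\begin{Lemma}\label{l.W}
Every unstable horocyclic arc $J$ of length $\delta e^t$ meets $W$ in a set of length at least $2\ell$.
\end{Lemma}

\begin{proof}
The arc $\phi_{-t}(J)$ has length $\delta<1$, so it meets the cuts in at most two points. It thus contains an open subarc of length $\delta/3$ of the form $[J',x]$, with $J'\subset\Int(D)$. Choose $i$ with $x\in V_i$. By Lemma~\ref{l.mixing}, the middle third of $J'$ contains a vector $v$ with $\gamma_i\phi_t(v)\in O$. Since $\delta e^t/9\geq\ell$, the arc $h_{(-\ell,\ell)}(\phi_t[v,x])$ is contained in $J\cap W$.
\end{proof}

\paragraph{Moving the length onto $W$.}
Let $\omega\colon\RR\to[0,1]$ be smooth, equal to $1$ on $[-\delta e^t/2,\delta e^t/2]$ and supported in $[-\delta e^t,\delta e^t]$. By Lemma~\ref{l.W}, monotone convergence and the compactness of $M$, there is a smooth function $\chi\colon M\to[0,1]$ which vanishes outside $W$ and satisfies
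$$I(w):=\int\omega(s)\chi(h_sw)\,ds\geq\ell\qquad\text{for all }w\in M.$$
We let each point $w$ send a unit mass to the points $h_sw$, with the probability density $\pi(w,s)=\omega(s)\chi(h_sw)/I(w)$. The density received at $w$ and the flux through $w$ are
$$\rho(w)=\int\pi(h_{-s}w,s)\,ds,\qquad\beta(w)=\int\!\!\int_0^s\pi(h_{-r}w,s)\,dr\,ds.$$
Both functions are smooth. The function $\rho$ vanishes outside $W$, and
\begin{equation}\label{e.flux}
0\leq\rho\leq\frac{2\delta e^t}{\ell},\qquad|\beta|\leq\delta e^t,\qquad\frac d{ds}\Big|_{s=0}\beta(h_sw)=1-\rho(w).
\end{equation}
To bound $\beta$, note that the contributions of $s>0$ and of $s<0$ have opposite signs. Each involves only values of $r$ in an interval of length $\delta e^t$, and $\int\pi(\cdot,s)\,ds=1$.

\paragraph{The diffeomorphism.}
Let $L=\lceil\kappa t\rceil+2$, which fixes $\eta$, and let $\Delta=3e^t$. Choose $0<\e<1$ with $\Delta\e^\eta<1$, and set
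$$\Psi(w)=h_{-(1-\e)\beta(w)}(w).$$
This map preserves each unstable horocycle and moves its points by at most $\delta e^t$. Its derivative along the horocycle is $\e+(1-\e)\rho>0$. So it is a bijection of each horocycle. Modulo the direction of the horocycles, $D\Psi$ coincides with the derivative of a time map of the horocycle flow. Hence $\Psi$ is a diffeomorphism of $M$. We define
$$f=\Psi^{-1}\circ\phi_t,\qquad\cS=f^{-1}(W).$$
By \eqref{e.flux}, there is a smooth function $b$ such that
\begin{equation}\label{e.b}
f(z)=\phi_t(h_{b(z)}z),\qquad|b|\leq\delta.
\end{equation}
The map $f$ permutes the unstable horocycles. It expands them by the factor $\lambda(z)=e^t/(\e+(1-\e)\rho(f(z)))$. By \eqref{e.flux} and the choice of $\delta$ and $t$,
\begin{equation}\label{e.lambda}
\lambda=e^t/\e\ \text{ outside }\cS,\qquad\lambda\geq\frac\ell{3\delta}=2C_0^2\ \text{ everywhere.}
\end{equation}

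\subsection{The strong foliations}

\begin{Lemma}\label{l.PH}
The diffeomorphism $f$ is partially hyperbolic, with $\dim(E^c)=2$. Its strong unstable leaves are the unstable horocycles, and $E^{ss}$ is a line bundle tangent to $\cF$.
\end{Lemma}

\begin{proof}
Let $F_1$ be the direction of the unstable horocycles, let $F_2$ be the sum of $F_1$ and the direction of $\phi_t$, and let $F_3=T\cF$. By \eqref{e.b} this flag is invariant. On $F_1$, $F_2/F_1$ and $F_3/F_2$, the map $Df$ multiplies by $\lambda$, $1$ and $e^{-t}$ respectively.

On $TM/F_3$, with the norm $|d\xi|$, it multiplies by the derivative $c(z)$ of the holonomy along the path from $z$ to $f(z)$ given by \eqref{e.b}. This path has length at most $t+1$. By \eqref{e.crossings},
$$\max\{c,c^{-1}\}\leq C_0^{\kappa t+2}\leq C_0^2e^{t/2}\leq e^t/2.$$
Hence $2e^{-t}\leq\min\{1,c\}$ everywhere, and $\lambda\geq2\max\{1,c\}$ outside $\cS$.

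For $z\in\cS$, the horocyclic part of the path contributes at most one generator, by \eqref{e.crossings}. The geodesic part contributes exactly one. So $c\leq C_0^2$, and $\lambda\geq2\max\{1,c\}$ by \eqref{e.lambda}. Lemma~\ref{l.flag} now applies with the types $uu$, $c$, $ss$, $c$.
\end{proof}

\begin{Proposition}\label{p.minimalB}
The diffeomorphism $f$ is topologically conjugate to $\phi_t$, and both its strong foliations are minimal.
\end{Proposition}

\begin{proof}
The strong unstable foliation is minimal by Lemmas~\ref{l.horocycle} and~\ref{l.PH}. Define
$$\Theta(z)=h_{\zeta(z)}(z),\qquad\zeta(z)=\sum_{n\geq0}e^{-nt}\,b(f^n(z)).$$
The function $\zeta$ is continuous and satisfies $\zeta=b+e^{-t}\zeta\circ f$. With \eqref{e.b} this gives $\Theta\circ f=\phi_t\circ\Theta$.

As $\zeta$ is bounded, $\Theta$ maps each unstable horocycle onto itself. If two points have the same image under $\Theta$, their forward $f$-orbits stay at bounded distance along the horocycles. Since $\lambda\geq2$, the two points coincide. Thus $\Theta$ is a homeomorphism.

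Let $z'$ be close to $z$ in its strong stable leaf $W^{ss}(z)$. The points $f^n(z)$ and $f^n(z')$ are joined by short paths tangent to $\cF$, whose lengths tend to $0$. Since $\zeta$ is uniformly continuous, $\phi_{nt}(\Theta(z))$ and $\phi_{nt}(\Theta(z'))$ also stay close in their leaf, and their distance tends to $0$. So $\Theta(z')$ lies on the local stable horocycle of $\Theta(z)$. It follows that $\Theta$ maps $W^{ss}(z)$ continuously and injectively, hence monotonically, into a stable horocycle.

Because $\Theta^{-1}$ is uniformly continuous, the image contains an arc of uniform radius around each of its points. It is therefore the whole horocycle, which is dense by Lemma~\ref{l.horocycle}. So $W^{ss}(z)$ is dense.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.B}}

The splitting and the first item are given by Lemma~\ref{l.PH} and Proposition~\ref{p.minimalB}. For the second item, we check the assumptions of Section~\ref{s.criterion} with $U=M$.

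Assumption (H1) holds because $B\subset\Int(D)$, and (H2) follows from \eqref{e.crossings} and \eqref{e.b}.

We have $f(\cS)=W\subset C$. If $z\in\cS\cap C$, the arc from $z$ to $h_{b(z)}z=\phi_{-t}(f(z))$ has length at most $\delta<\ell$, so it meets no cut. Both its endpoints then have the same coordinate $\xi$, and \eqref{e.W} gives $\xi(f(z))=T(\xi(z))$. This is (H3).

For (H4), we take for $J$ the unstable horocyclic arcs of length at most one. The integral in (H4) is the length of $f^N(J)$. By \eqref{e.b}, an arc of length $l$ has an image of length at most $e^t(l+2\delta)\leq3e^t\max\{1,l\}$. So $f^N(J)$ has length at most $\Delta^N$. The bound on $\lambda$ outside $\cS$ is in \eqref{e.lambda}.

Proposition~\ref{p.criterion} concludes the proof. \qed

\begin{Remark}
The group generated by the $g_i$ preserves no probability on $\TT$, since $T$ would preserve the mass of small arcs although it has degree $d>1$. By~\cite{BGM,DK}, the foliated geodesic flow $(\phi_s)$ therefore has a unique physical measure, whose basin has full volume. Yet $f$ is topologically conjugate to a time map of this flow and has the same strong unstable foliation.
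\end{Remark}

\subsection{Proof of Corollary~\ref{c.support}}

By minimality and the first item of Theorem~\ref{t.known}, every Gibbs $u$-state $\mu$ satisfies $\mu(O)>0$. The map $\mu\mapsto\mu(O)$ is lower semi-continuous and the set of Gibbs $u$-states is compact, so this map has a positive minimum $c$. By the second item, for almost every $z$ all the measures in $\cM(z)$ give mass at least $c$ to $O$. Hence $z$ visits $O$ with lower frequency at least $c$.

In the example of Theorem~\ref{thm.A}, the set $\cM(z)$ is almost never a singleton. The third item of Theorem~\ref{t.known} then shows that the center exponent vanishes almost everywhere. \qed

\end{document}
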